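# Traces of solutions to higher order elliptic equations by orthogonal projection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barton, Hofmann and Mayboroda proved that the area integral controls the Dirichlet and Neumann boundary values of solutions to elliptic equations of order $2m$ with $t$-independent coefficients. We give a short proof that uses no layer potentials, Green's formula, $T(b)$ theorem or Kato square root estimate. They are replaced by Pythagoras' theorem for the projections onto gradients of local solutions. The proof also gives the Dirichlet estimate for all $1<p<\infty$ in every dimension, and it needs no a priori $L^2$ hypothesis.

## 1. The theorem

Fix $n,m\ge1$ and put $d=n+1$. Let $V$ be the space of complex arrays indexed by $\alpha\in\mathbb N^d$, $|\alpha|=m$, with inner product $\langle f,g\rangle=\sum f_\alpha\bar g_\alpha$ and standard basis $e_\alpha$. Let $e_\perp$ be the basis array corresponding to $\partial_t^m$. Let $A=A(x)$, $x\in\mathbb R^n$, be a measurable matrix on $V$ with norm at most $\Lambda$ and
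$$\operatorname{Re}\int_{\mathbb R^d}\langle A\nabla^m\varphi,\nabla^m\varphi\rangle\ge\lambda\int_{\mathbb R^d}|\nabla^m\varphi|^2\qquad(\varphi\in H^m(\mathbb R^d)),\tag{1.1}$$
where $\lambda>0$. A *solution* in an open set is a function $u\in H^m_{loc}$ with $\int\langle A\nabla^mu,\nabla^m\varphi\rangle=0$ for all test functions $\varphi$ supported there.

Throughout, $1<p<\infty$ and $q=p/(p-1)$. Implicit constants depend on $n,m,\lambda,\Lambda$, the exponents, and fixed auxiliary kernels. We write $(f)_E$ for the mean of $f$ over $E$, and
$$\|f\|_{s,E}=(|f|^s)_E^{1/s},\qquad \|f\|_E=\|f\|_{2,E},\qquad\|f\|_s=\|f\|_{L^s(\mathbb R^n)}.$$
For functions on the upper half-space $\mathbb R^d_+$, set
$$\mathcal AF(x)=\Big(\iint_{|y-x|<t}|F(y,t)|^2\frac{dy\,dt}{t^{n+1}}\Big)^{1/2},\qquad S(u)=\|\mathcal A(t\nabla^mu)\|_p,$$
$$W_{p,\rho}(u,t)=\Big(\int_{\mathbb R^n}\|\nabla^mu\|^p_{\rho,B((x,t),t/2)}\,dx\Big)^{1/p}.$$

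Boundary values are defined as in [BHM]. The Dirichlet trace $\operatorname{Tr}u$ is the $L^1_{loc}$ limit of $\nabla^{m-1}u(\cdot,t)$ as $t\to0$. For $\varphi\in C_c^\infty(\mathbb R^d)$ put
$$\mathcal E\varphi(\cdot,t)=\sum_{k=0}^{m-1}\frac{t^k}{k!}e^{-(-t^2\Delta_x)^m}\varphi_k,\qquad\varphi_k=\partial_t^k\varphi(\cdot,0).$$
The Neumann trace is the functional
$$\mathbf Mu(\varphi)=\lim_{a\to0}\lim_{b\to\infty}\int_a^b\!\!\int_{\mathbb R^n}\langle A\nabla^mu,\nabla^m\mathcal E\varphi\rangle\,dx\,dt .$$
Its $L^p$ and $\dot W^p_{-1}$ norms are the best constants in $|\mathbf Mu(\varphi)|\le C\|\operatorname{Tr}\varphi\|_q$ and $|\mathbf Mu(\varphi)|\le C\|\nabla_x\operatorname{Tr}\varphi\|_q$, respectively.

**Theorem 1.** *There is $\varepsilon=\varepsilon(n,m,\lambda,\Lambda)>0$ such that the following holds. Let $1<p<\infty$, and let $v,w$ be solutions in $\mathbb R^d_+$ with $S(v)<\infty$ and $S(\partial_tw)<\infty$. Then the traces below exist and satisfy the stated bounds.*

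**(a)** *$\|\operatorname{Tr}v-\mathbf c\|_p\lesssim S(v)$ for some constant array $\mathbf c$.*

**(b)** *$\|\mathbf Mv\|_{\dot W^p_{-1}}\lesssim S(v)$.*

**(c)** *If $W^*=\sup_{t>0}W_{p,\rho}(w,t)$ is finite for some $\rho>0$, then $\|\mathbf Mw\|_{L^p}\le C_pS(\partial_tw)+C_{p,\rho}W^*$.*

**(d)** *If $p\le2+\varepsilon$, there is a solution $\tilde w$ with $\nabla^m\partial_t\tilde w=\nabla^m\partial_tw$ and*
$$\|\nabla_x\operatorname{Tr}\tilde w\|_p+\|\mathbf M\tilde w\|_{L^p}+\sup_{t>0}\|\nabla^m\tilde w(\cdot,t)\|_p\lesssim S(\partial_tw).$$
*If $W_{p,\rho}(w,\tau)<\infty$ for some $\rho,\tau>0$, then $\nabla^m\tilde w=\nabla^mw$.*

### Previous results

The main theorem of Barton, Hofmann and Mayboroda [BHM, Theorem 1.6 of the arXiv version] is Theorem 1 with two restrictions:

- If $d\ge4$, part (a) is stated only for $p\le2+\varepsilon_1$.
- If $p>2$, then $\nabla^mv$ and $\nabla^m\partial_tw$ are assumed square integrable on $\{t>a\}$ for every $a>0$.

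The order $2m$ is a fixed parameter there too. Their proof uses Green's formula and the layer potential bounds of two further papers [BHM1, BHM2]. Those bounds rest on $T(b)$ theorems and the methods of the Kato square root problem [AHLMT, AHMT]. I know of no other proof for $m\ge2$.

For $m=1$ and smaller ranges of $p$, the estimates follow from the functional calculus of first order systems [AA, AuS]. Barton [B3] later extended the layer potential bounds. Inserted in [BHM, Theorems 5.1 and 5.2], her bounds give (a) and (d) up to the optimal interior reverse Hölder exponents of $\nabla^{m-1}u$ and $\nabla^mu$. For (a), this exponent exceeds $2n/(n-2)$ when $n\ge3$. She also announced the removal of the $L^2$ hypothesis from (b) in [B2].

### What is new

The main contribution is the proof, which uses only the classical facts in Section 2. It also removes both restrictions above. I do not track the optimal $\varepsilon$ in (d).

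Some input of the strength of the Kato estimate is unavoidable. Take $m=1$, $A=\operatorname{diag}(A',1)$, $L'=-\operatorname{div}A'\nabla$ and $w=e^{-t\sqrt{L'}}f$. Then (d) with $p=2$ yields Kato's inequality $\|\nabla f\|_2\lesssim\|\sqrt{L'}f\|_2$.

Here that input is Lemma 2, which we prove in full. It says that a rough function, tested against gradients of solutions in a cube, acts like a constant, with errors that satisfy a Carleson packing condition. We may therefore replace the coefficients by slowly varying ones and integrate by parts.

The mechanism of Lemma 2 is adapted from quantitative stochastic homogenization, as developed by Armstrong and Smart [ArS] and by Armstrong, Kuusi and Mourrat [AKM]. They combine subadditive quantities with a multiscale Poincaré inequality and Caccioppoli's inequality. Here Carleson's lemma replaces their probabilistic hypotheses. A related use of homogenization in place of a Carleson condition on the coefficients appears in [DGMQ]. The averaging over grids in Section 4 is in the spirit of [GJ], and the integration by parts follows [KP].

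## 2. Classical tools

**Interior estimates.** There is $p_0=p_0(n,m,\lambda,\Lambda)>2$ with the following property. If $B$ is a ball or cube of diameter $r$, $u$ is a solution in $2B$, and $\rho>0$, then
$$\|\nabla^mu\|_B\lesssim r^{-1}\|\nabla^{m-1}u\|_{2B},\qquad\|\nabla^mu\|_{p_0,B}\le C_\rho\|\nabla^mu\|_{\rho,2B}.$$
These are the inequalities of Caccioppoli and Meyers; see [B1] for order $2m$. They do not require $t$-independence.

**Carleson's lemma.** Let $\mu_Q\ge0$ be indexed by the triadic subcubes of a cube $Q_0$, with $\sum_{Q'\subset Q}\mu_{Q'}\le K|Q|$ for all $Q$. Then for any numbers $f_Q$,
$$\sum_Q\mu_Q|f_Q|^2\le K\int_{Q_0}\sup_Q|f_Q|^2\mathbf 1_Q .$$

**Tent spaces** [CMS]. Put
$$NF(x)=\sup_{|y-x|<t}|F(y,t)|,\qquad\mathcal CF(x)=\sup_{R>0}\Big(R^{-n}\int_0^R\!\!\int_{|y-x|<R}|F|^2\frac{dy\,dt}t\Big)^{1/2}.$$
Let $\|F\|_{T^s}=\|\mathcal AF\|_s$ for $s<\infty$, and $\|F\|_{T^\infty}=\|\mathcal CF\|_\infty$. Let $F^\#(x,t)$ be the $L^2$ average of $F$ over $\{(y,t'):|y-x|<Kt,\ t/K<t'<Kt\}$, where $K=K(n)$ is large. Then
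$$\iint|FG|\frac{dx\,dt}t\lesssim\|F\|_{T^p}\|G\|_{T^q},\tag{2.1}$$
and, for $1<s\le\infty$,
$$\|F\|_{T^s}\lesssim\|\mathcal CF\|_s,\qquad\|F^\#\|_{T^s}\lesssim\|F\|_{T^s},\qquad\|FG\|_{T^q}\lesssim\|F\|_{T^\infty}\|NG\|_q.\tag{2.2}$$
The middle inequality follows from Fubini's theorem and change of aperture. The last follows by duality from $\iint|FGH|\frac{dx\,dt}t\lesssim\int\mathcal CF\cdot\mathcal A(GH)$ and $\mathcal A(GH)\le NG\cdot\mathcal AH$.

**Littlewood–Paley theory** [St]. For a Schwartz function $\eta$ and $\eta_t=t^{-n}\eta(\cdot/t)$,
$$\|N(\eta_t*g)\|_q\lesssim\|g\|_q,\qquad\text{and}\qquad\|\eta_t*g\|_{T^q}\lesssim\|g\|_q\ \text{ if }\textstyle\int\eta=0.\tag{2.3}$$

We also use the Riesz–Thorin theorem, Mikhlin's multiplier theorem and the maximal theorem. We write $\mathcal M_sh=(\mathcal M|h|^s)^{1/s}$, where $\mathcal M$ is the Hardy–Littlewood maximal operator.

## 3. The packing lemma

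This section does not use $t$-independence. For an open cube $Q\subset\mathbb R^d$, let $\mathcal D_k(Q)$ be its partition into $3^{kd}$ equal cubes. The cubes of $\mathcal D_1(Q)$ are its *children*, and $Q/3$ is the middle child. Put
$$\mathcal H(Q)=\{\nabla^mu:\ u\in H^m(Q)\text{ is a solution in }Q\}.$$
By Poincaré's inequality, this is a closed subspace of $L^2(Q;V)$. Let $\Pi_Q$ be the orthogonal projection onto it, and let $\Pi^k_Q=\bigoplus_{Q'\in\mathcal D_k(Q)}\Pi_{Q'}$. Solutions restrict to solutions, so *the projections $\Pi_Q^k$ increase with $k$*.

For $e\in V$, the Lax–Milgram lemma gives $\phi\in H^m_0(Q)$ such that
$$X=e+\nabla^m\phi\in\mathcal H(Q),\qquad(X)_Q=e,\qquad\|X\|_Q\lesssim|e|.\tag{3.1}$$
Then $|e|^2=(\langle X,\Pi_Qe\rangle)_Q\lesssim|e|\,\|\Pi_Qe\|_Q$, while $\|\Pi_Qe\|_Q^2=\langle(\Pi_Qe)_Q,e\rangle$. Hence $|e|\lesssim|(\Pi_Qe)_Q|$.

Given $h\in L^2(Q;V)$, there is therefore a unique $c_Q\in V$ with $(\Pi_Q(h-c_Q))_Q=0$. It satisfies
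$$|c_Q-e|\lesssim|(\Pi_Q(h-e))_Q|\le\|\Pi_Q(h-e)\|_Q\qquad(e\in V).\tag{3.2}$$

Let $J\ge1$ be an integer, to be fixed in Lemma 3, and define
$$\beta_Q=\|\Pi_Q^J(h-c_Q)\|_Q .$$
By (3.2) and the monotonicity of the projections, for every child $Q'$ and every $e\in V$,
$$|c_Q|\lesssim\|h\|_Q,\qquad|c_{Q'}-c_Q|\lesssim\beta_Q,\qquad\beta_Q\lesssim\|\Pi^J_Q(h-e)\|_Q.\tag{3.3}$$
For $X$ in the range of $\Pi_Q^J$, and in particular for $X\in\mathcal H(Q)$,
$$|(\langle X,h-c_Q\rangle)_Q|\le\beta_Q\|X\|_Q.\tag{3.4}$$

**Lemma 2.** *For every cube $Q_0$ and every $2<s<\infty$,*
$$\sum_{k\ge0}\ \sum_{Q\in\mathcal D_k(Q_0)}\beta_{Q/3}^2\,|Q|\le C_{J,s}\,|Q_0|\,\|h\|_{s,Q_0}^2 .$$

*Proof.* Write $\mathcal D_k=\mathcal D_k(Q_0)$ and $\Pi_k=\Pi^k_{Q_0}$, and let $\|\cdot\|$ be the norm of $L^2(Q_0)$. Let $E_k$ be averaging over the cubes of $\mathcal D_k$, and put $G_k=E_k\Pi_k$. Let $h^*=\sup_k(E_k|h|^2)^{1/2}$. By the maximal theorem in $L^{s/2}$, it suffices to bound the sum by $C_J\|h^*\|^2$.

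We use the following observation twice. Let $R_k$ be $\Pi_{k+j}-\Pi_k$ or $G_{k+j}-G_k$, with $j$ fixed. Suppose that $\sum_k\|R_kh\|^2\le K\|h^*\|^2$ for all $Q_0$ and all $h$. Then
$$\sum_k\|R_kf_k\|^2\lesssim K\,\big\|\sup_k|f_k|\big\|^2\quad\text{if each $f_k$ is constant on the cubes of }\mathcal D_k.\tag{3.5}$$
Indeed, $R_k$ acts separately on each $Q\in\mathcal D_k$. Apply the hypothesis to $h=e_\alpha$ on each subcube of $Q_0$. This shows that the numbers $\mu_Q=\sum_\alpha\int_Q|R_ke_\alpha|^2$, $Q\in\mathcal D_k$, satisfy the condition of Carleson's lemma, and (3.5) follows.

*Step 1: increments are square summable.* The operators $D_k=\Pi_{k+1}-\Pi_k$ are mutually orthogonal projections, so $\sum\|D_kh\|^2\le\|h\|^2\le\|h^*\|^2$. Put $g_k=G_kh$. Since $|g_k|\le h^*$, (3.5) gives $\sum\|D_kg_k\|^2\lesssim\|h^*\|^2$. As $g_k$ is constant on the cubes of $\mathcal D_k$,
$$\int\langle g_{k+1}-g_k,g_k\rangle=\int\langle D_kh,g_k\rangle=\int\langle D_kh,D_kg_k\rangle .$$
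Therefore
$$\|g_{k+1}-g_k\|^2\le\|g_{k+1}\|^2-\|g_k\|^2+2\|D_kh\|\,\|D_kg_k\| .$$
Summing gives $\sum\|(G_{k+1}-G_k)h\|^2\lesssim\|h^*\|^2$.

By the triangle inequality, the hypothesis of (3.5) now holds for both families $R_k$ and every $j$, with $K\lesssim j^2$. Let $h_k=h-c_Q$ on each $Q\in\mathcal D_k$. Since $|c_Q|\lesssim h^*$ on $Q$, we obtain
$$\sum_k\Big(\|(\Pi_{k+j}-\Pi_k)h_k\|^2+\|(G_{k+j}-G_k)h_k\|^2\Big)\lesssim j^2\|h^*\|^2.\tag{3.6}$$

*Step 2: $X_k=\Pi_kh_k$ has small averages.* The definition of $c_Q$ says that $G_kh_k=0$. Thus
$$E_{k+j}X_k=(G_{k+j}-G_k)h_k-E_{k+j}(\Pi_{k+j}-\Pi_k)h_k,$$
and (3.6) gives
$$\sum_k\|E_{k+j}X_k\|^2\lesssim j^2\|h^*\|^2.\tag{3.7}$$

*Step 3: a solution with small averages is small.* For $Q\in\mathcal D_k$ and $X=\nabla^mu\in\mathcal H(Q)$, we claim that
$$\|X\|_{Q/3}\lesssim\sum_{j\ge0}3^{-j}\|E_{k+j}X\|_Q.\tag{3.8}$$
This combines Caccioppoli's inequality with the multiscale Poincaré inequality of [AKM], whose proof we include.

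By scaling, take $Q=Q_0=(0,1)^d$ and $k=0$. Subtract a polynomial of degree $m-1$ so that each component $U$ of $\nabla^{m-1}u$ has mean zero. Expansion in a cosine series solves the Neumann problem $-\Delta\psi=U$ in $Q$, with $\|\nabla\psi\|+\|\nabla^2\psi\|\lesssim\|U\|$. Put $E_{-1}=0$. Poincaré's inequality gives $\|(E_j-E_{j-1})\nabla\psi\|\lesssim3^{-j}\|U\|$, so
$$\|U\|^2=\int\langle\nabla U,\nabla\psi\rangle=\sum_{j\ge0}\int\langle E_j\nabla U,(E_j-E_{j-1})\nabla\psi\rangle\lesssim\|U\|\sum_{j\ge0}3^{-j}\|E_jX\| .$$
Caccioppoli's inequality now gives (3.8).

*Step 4: conclusion.* For $Q\in\mathcal D_k$, apply the last inequality of (3.3) to $Q/3$ with $e=c_Q$:
$$\beta_{Q/3}\lesssim\|\Pi_{k+1+J}h_k\|_{Q/3}\lesssim\|X_k\|_{Q/3}+\|(\Pi_{k+1+J}-\Pi_k)h_k\|_Q .$$
By (3.6)–(3.8) and Minkowski's inequality, the square root of the sum in the lemma is at most $C\big(\sum_jj3^{-j}+J+1\big)\|h^*\|$. ∎

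The next lemma shows that ellipticity in the vertical direction survives the replacement of $h$ by $c_Q$.

**Lemma 3.** *There is $J=J(n,m,\lambda,\Lambda)$ such that, for $h=A^*e_\perp$ and every cube $Q$,*
$$\operatorname{Re}\langle e_\perp,c_Q\rangle\ge\lambda/2-C\beta_Q .$$

*Proof.* By scaling, let $Q$ be a unit cube. The constants in this proof do not depend on $J$. Apply (3.1) with $e=e_\perp$ on each $Q'\in\mathcal D_J(Q)$ and glue the results. This gives $X=e_\perp+\nabla^m\phi$ on $Q$, with $\phi\in H^m_0(Q)$. Put $\tau=3^{J/2}$. Poincaré's inequality on each $Q'$ gives $\|\nabla^j\phi\|_Q\lesssim\tau^{-2(m-j)}$ for $j\le m$.

Fix a real $\zeta\in C_c^\infty(Q)$ with $\int\zeta^2=1$, and let $\varphi=\zeta e^{i\tau t}\big((i\tau)^{-m}+\phi\big)$. By the Leibniz rule, $\|\nabla^m\varphi-\zeta e^{i\tau t}X\|_Q\lesssim1/\tau$. Let $\omega=(\zeta^2)_{Q'}$ on each $Q'$, so that $|\omega-\zeta^2|\lesssim\tau^{-2}$. Since $\|X\|_{Q'}\ge|(X)_{Q'}|=1$, (1.1) gives
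$$\operatorname{Re}\int_Q\omega\langle AX,X\rangle\ge\lambda\int_Q\omega|X|^2-C/\tau\ge\lambda-C/\tau .$$
Testing the equation on each $Q'$ with $\phi$ shows that the integral on the left equals $\int_Q\langle\omega X,h\rangle$. The field $\omega X$ lies in the range of $\Pi^J_Q$ and has mean $e_\perp$. By (3.4), the integral is $\langle e_\perp,c_Q\rangle+O(\beta_Q)$. Choose $J$ so that $C/\tau\le\lambda/2$. ∎

## 4. The main estimate

### Slowly varying functions

Let $\operatorname{osc}\Phi(x,t)$ be the oscillation of $\Phi$ on the box
$$\Omega(x,t)=\{(y,t'):|y-x|_\infty<2t,\ t/3<t'<3t\}.$$
For $1<s\le\infty$ define
$$\|\Phi\|_{Z^s}=\|N\Phi\|_s+\|\operatorname{osc}\Phi\|_{T^s}.$$
For $0<a<b$ and any Schwartz function $\eta$,
$$\|\Phi\Psi\|_{Z^q}\lesssim\|\Phi\|_{Z^\infty}\|\Psi\|_{Z^q},\qquad\|\mathbf 1_{a<t<b}\|_{Z^\infty}\lesssim1,\qquad\|\eta_t*g\|_{Z^q}\lesssim\|g\|_q.\tag{4.1}$$

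The first bound follows from (2.2) and $\operatorname{osc}(\Phi\Psi)\lesssim(\sup|\Phi|)\operatorname{osc}\Psi+|\Psi|\operatorname{osc}\Phi$. In the second, the oscillation vanishes unless $t\in(a/3,3a)\cup(b/3,3b)$. For the third, Sobolev embedding gives $\operatorname{osc}\Phi\lesssim\sum_{j=1}^{d+1}(t^j\nabla^j\Phi)^\#$. When $\Phi=\eta_t*g$ and $j\ge1$, each component of $t^j\nabla^j\Phi$ is $\psi_t*g$ for a Schwartz function $\psi$ of integral zero, so (2.3) applies.

Now fix a solution $v$ with $S(v)<\infty$. For $0<a\le b$ put
$$\sigma(a,b)=\|\mathbf 1_{a/3<t<3b}\,t\nabla^mv\|_{T^p}\le S(v).$$
By dominated convergence, $\sigma(a,b)\to0$ as $b\to0$ or $a\to\infty$.

**Proposition 4.** *Let $0<a<b$. For $h\in L^\infty(\mathbb R^n;V)$ and scalar $\Phi\in Z^q$,*
$$\Big|\int_a^b\!\!\int_{\mathbb R^n}\langle\nabla^mv,h\rangle\,\Phi\,dx\,dt\Big|\lesssim\sigma(a,b)\,\|h\|_\infty\|\Phi\|_{Z^q}.\tag{4.2}$$
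*If $p<2$, then also*
$$\Big\|\int_a^b\nabla^mv(\cdot,t)\,dt\Big\|_p\lesssim\sigma(a,b).\tag{4.3}$$

In the rest of this section we write $\sigma=\sigma(a,b)$, and the functions $\Phi,\Theta$ vanish outside $\{a<t<b\}$. By (4.1) this loses nothing. The integrals below converge absolutely by (2.1). Indeed, the restriction of $F$ to a strip lies in $T^q$ if $NF\in L^q$, or if $F=F(x)\in L^q$ and $q>2$.

We first replace $h$ by a slowly varying function. This is where $t$-independence enters.

**Lemma 5.** *Let $2<s\le\infty$ and $h\in L^s(\mathbb R^n;V)$. There is $c:\mathbb R^d_+\to V$ with $\|c\|_{Z^s}\lesssim\|h\|_s$ and*
$$\Big|\iint\langle\nabla^mv,h-c\rangle\,\Phi\Big|\lesssim\begin{cases}\sigma\,\|h\|_\infty\|\Phi\|_{Z^q}&\text{if }s=\infty,\\ \sigma\,\|h\|_q\|\Phi\|_{Z^\infty}&\text{if }s=q.\end{cases}\tag{4.4}$$
*If $h=A^*e_\perp$, then also $\|(\lambda/2-\operatorname{Re}\langle e_\perp,c\rangle)_+\|_{T^\infty}\lesssim1$.*

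*Proof.* Let $I(x,r)\subset\mathbb R^n$ be the cube with centre $x$ and side $r$. For $r\in3^{\mathbb Z}$ put
$$Q(x,r)=I(x,r)\times(r/2,3r/2),\qquad c_r(x)=c_{Q(x,r)},\qquad\beta_r(x)=\beta_{Q(x,r)}.$$
Since $A$ and $h$ do not depend on $t$, translating a cube vertically changes neither $c_Q$ nor $\beta_Q$.

These functions of $x$ are Borel. To see this, translate to a fixed cube, and let $P,P_0$ be the orthogonal projections onto $\nabla^mH^m$ and $\nabla^mH^m_0$ there. Then $\Pi_Q$ is the strong limit of $(P-\Lambda^{-2}PA^*P_0AP)^k$ as $k\to\infty$, and each power is strongly continuous under translation of $A$.

For $r/2\le t<3r/2$ define
$$c(x,t)=(c_r)_{I(x,r)},\qquad\beta(x,t)=\beta_r(x).$$

*The bound on $\beta$.* Fix $2<s_0<s$, $x_0\in\mathbb R^n$ and $R\in3^{\mathbb Z}$. Apply Lemma 2 to $Q_0=Q(y,3R)$. The middle children of the cubes in $\mathcal D_k(Q_0)$ are vertical translates of cubes $Q(y+z,3^{-k}R)$. Here $z$ runs over a finite subset of $I(0,3R)$ that does not depend on $y$. Integrating over $y\in I(x_0,6R)$ therefore gives
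$$\sum_{r\le R}\int_{I(x_0,3R)}\beta_r^2\,dx\lesssim R^n\mathcal M_{s_0}h(x_0)^2 .$$
So $\mathcal C\beta\lesssim\mathcal M_{s_0}h$, and $\|\beta\|_{T^s}\lesssim\|h\|_s$ by (2.2). The last assertion of the lemma follows, because Lemma 3 bounds the function in question by $C\beta^\#$.

*The bound on $c$.* By (3.3), $Nc\lesssim\mathcal M_2h$. For $z\in\{-1,0,1\}^n$, the cube $Q(x+rz,r)$ is a vertical translate of a child of $Q(x,3r)$. Hence (3.3) also gives
$$|c_r(x+rz)-c_{3r}(x)|\lesssim\beta_{3r}(x).\tag{4.5}$$

Suppose $|y'-y|_\infty\le r$. Then $I(y',r)$ is obtained by cutting $I(y,r)$ into boxes and translating each by some such $rz$. By (4.5),
$$|c(y',r)-c(y,r)|\lesssim(\beta_{3r})_{I(y,3r)}.$$
The same bound holds for $|c(y,3r)-c(y,r)|$. Indeed, (4.5) compares $c(y,3r)$ with $(c_r)_{I(y,3r)}$, which is the mean of the $3^n$ values $c(y+rz,r)$.

A bounded number of these horizontal and vertical steps links any two values of $c$ on $\Omega(x,t)$. Thus $\operatorname{osc}c\lesssim\beta^\#$, and $\|c\|_{Z^s}\lesssim\|h\|_s$.

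*The error.* For $r/2\le t<3r/2$ write $Q=Q(x,r)$, and note that $Q\subset\Omega(x,t)$. By Fubini's theorem on each such strip,
$$\iint\langle\nabla^mv,h-c\rangle\,\Phi=\iint\big(\langle\nabla^mv,h-c_Q\rangle\,\Phi\big)_Q\,dx\,dt .$$
Inside the average, replace $\Phi$ by the constant $\Phi(x,t)$. By (3.3) and (3.4), the integrand on the right has modulus at most
$$\|\nabla^mv\|_Q\,\big(\beta|\Phi|+C\|h\|_Q\operatorname{osc}\Phi\big)(x,t).$$
The integrand vanishes unless $Q\subset\{a/3<t<3b\}$, and in that case $t\|\nabla^mv\|_Q\lesssim(\mathbf 1_{a/3<t<3b}\,t\nabla^mv)^\#$. Also $N(\|h\|_Q)\lesssim\mathcal M_2h$. Both cases of (4.4) now follow from (2.1) and (2.2). ∎

*Proof of Proposition 4.* It suffices to prove
$$\Big|\iint\partial^\alpha v\;\Phi\Big|\lesssim\sigma\|\Phi\|_{Z^q}\qquad(|\alpha|=m).\tag{4.6}$$
Indeed, Lemma 5 replaces $h$ by $c$, and by (4.1) we may then apply (4.6) to $\bar c_\alpha\Phi$. The case $s=\infty$ gives (4.2). The case $s=q>2$, with $\Phi=\mathbf 1_{a<t<b}$, gives (4.3) by duality.

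Fix $\omega\in C_c^\infty(B(0,1/2))$ on $\mathbb R^d$ with integral one. For $X=(x,t)$ put $\tilde\Phi(X)=\int\Phi(Y)\,t^{-d}\omega((X-Y)/t)\,dY$. The $X$-derivatives of this kernel have integral zero, so for $1\le j\le m$,
$$|\tilde\Phi-\Phi|+t^j|\nabla^j\tilde\Phi|\lesssim\operatorname{osc}\Phi,\qquad\text{while}\qquad\iint|\nabla^mv|\operatorname{osc}\Phi\lesssim\sigma\|\Phi\|_{Z^q}\tag{4.7}$$
by (2.1). We may use $t^k\tilde\Phi$ as a test function below, by inserting a cutoff $\zeta(x/R)$ and letting $R\to\infty$.

*Case 1: $\partial^\alpha v=\partial_{x_j}U$, where $U$ is a component of $\nabla^{m-1}v$.* Equality of mixed derivatives gives $\iint\partial_{x_j}U\,\partial_t(t\tilde\Phi)=\iint\partial_tU\,\partial_{x_j}(t\tilde\Phi)$. That is,
$$\iint\partial_{x_j}U\;\tilde\Phi=\iint\big(\partial_tU\cdot t\partial_{x_j}\tilde\Phi-\partial_{x_j}U\cdot t\partial_t\tilde\Phi\big),$$
and (4.6) follows from (4.7).

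*Case 2: $\partial^\alpha v=\partial_t^mv$.* For $\Theta\in Z^q$ we have $\nabla^m(t^m\tilde\Theta/m!)=\Theta e_\perp+O(\operatorname{osc}\Theta)$. Testing the equation with the complex conjugate of $t^m\tilde\Theta/m!$ gives
$$\Big|\iint\langle\nabla^mv,A^*e_\perp\rangle\,\Theta\Big|\lesssim\sigma\|\Theta\|_{Z^q}.$$
Replace $A^*e_\perp$ by the function $c\in Z^\infty$ of Lemma 5, and put $\kappa=\langle e_\perp,c\rangle$. Case 1 handles all components but one, and leaves
$$\Big|\iint\partial_t^mv\;\kappa\Theta\Big|\lesssim\sigma\|\Theta\|_{Z^q}.$$
By Lemma 5, (2.1) and (2.2), the same bound holds with $\kappa$ replaced by $\delta=(\lambda/2-\operatorname{Re}\kappa)_+$.

Since $\operatorname{Re}(\kappa+\delta)\ge\lambda/2$, the quotient $1/(\kappa+\delta)$ is a bounded Lipschitz function of $\kappa$. It therefore has bounded $Z^\infty$ norm. Taking $\Theta=\Phi/(\kappa+\delta)$ and adding the two bounds gives (4.6). ∎

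Taking $h=A^*e_\alpha$ in (4.2) and summing over $\alpha$, we get, for $V$-valued $\Psi$,
$$\Big|\int_a^b\!\!\int\langle A\nabla^mv,\Psi\rangle\,dx\,dt\Big|\lesssim\sigma(a,b)\|\Psi\|_{Z^q}.\tag{4.8}$$

## 5. Proof of Theorem 1

### Horizontal slices

We first recall the standard slice estimate (compare [AAAHK]). Let $u$ be a solution in $\mathbb R^d_+$. Its difference quotients in $t$ are solutions, so by Caccioppoli's inequality $\partial_tu$ is a solution. By iteration, $t\mapsto\nabla^ju(\cdot,t)$ is smooth with values in $L^2_{loc}$ for $j\le m$.

Let $\Delta(x,t)=\{y:|y-x|<t/32\}$ and $B=B((x,t),t/16)$. The fundamental theorem of calculus in $t$ and the interior estimates give
$$\|\nabla^mu(\cdot,t)\|_{p_0,\Delta(x,t)}\lesssim\|\nabla^mu\|_{p_0,B}+t\|\nabla^m\partial_tu\|_{p_0,B}\lesssim\|\nabla^mu\|_{4B}\le C_\rho\|\nabla^mu\|_{\rho,8B}.\tag{5.1}$$
Put $g^{[t]}(x)=\sup_{|y-x|<t}|g(y)|$. Since $\int f=\int(f)_{\Delta(x,t)}\,dx$, Hölder's inequality yields
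$$\int|\nabla^mu(\cdot,t)|\,|g|\le C_\rho W_{p,\rho}(u,t)\,\|g^{[t]}\|_q,\tag{5.2}$$
$$\|\nabla^mu(\cdot,t)\|_p\le C_\rho W_{p,\rho}(u,t)\qquad\text{if }p\le p_0.\tag{5.3}$$
Finally, $8B$ lies in the cone with vertex $x$, so
$$tW_{p,2}(v,t)\lesssim\sigma(t,t).\tag{5.4}$$

Fix $\eta\in C_c^\infty(\{|y|<1/64\})$ with integral one and vanishing moments of orders $1,\dots,m-1$.

### Proof of (a)

Let $U_t=\nabla^{m-1}v(\cdot,t)$ and $f_t=\eta_t*U_t$. Then
$$\partial_tf_t=\eta_t*\partial_tU_t-\sum_j(y_j\eta)_t*\partial_{x_j}U_t .$$
Pair this with $g\in C_c^\infty(\mathbb R^n)$, move the convolutions onto $g$, and integrate over $a<t<b$. By (4.1) and (4.2),
$$\|f_b-f_a\|_p\lesssim\sigma(a,b).$$
So $f_t$ has $L^1_{loc}$ limits $f_0$ and $f_\infty$ as $t\to0$ and $t\to\infty$, and $\|f_0-f_\infty\|_p\lesssim S(v)$. By (5.1) and (5.4), $\|\nabla_xf_t\|_p\lesssim S(v)/t$. Hence $f_\infty$ is a constant array $\mathbf c$.

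Poincaré's inequality gives
$$\|U_t-f_t\|_{p_0,\Delta(x,t/2)}\lesssim t\|\nabla^mv(\cdot,t)\|_{p_0,\Delta(x,t)}.$$
By (5.1) and (5.4), the right side has $L^p(dx)$ norm at most $C\sigma(t,t)$. So $U_t-f_t\to0$ in $L^1_{loc}$ as $t\to0$, and $\operatorname{Tr}v=f_0$. This proves (a). ∎

If $p\le p_0$, the last display also gives $\|U_t-f_t\|_p\lesssim\sigma(t,t)$. Hence
$$\|U_b-U_a\|_p\lesssim\sigma(a,b)\qquad(p\le p_0).\tag{5.5}$$

### Proof of (b)

Differentiate the symbol $t^ke^{-|t\xi|^{2m}}$ in the definition of $\mathcal E$. The Fourier transform of each component of $\nabla^m\mathcal E\varphi$ is then a linear combination of terms
$$t^j\xi^\mu e^{-|t\xi|^{2m}}\hat\varphi_k(\xi),\qquad j\ge0,\quad|\mu|=j+m-k.\tag{5.6}$$
Attach $m-k$ factors of $\xi$ to $\hat\varphi_k$. The term becomes the transform of $\psi_t*g$, where $\psi$ is a Schwartz function and $g$ is a component of $\nabla_x\operatorname{Tr}\varphi$. By (4.1),
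$$\|\nabla^m\mathcal E\varphi\|_{Z^q}\lesssim\|\nabla_x\operatorname{Tr}\varphi\|_q.\tag{5.7}$$
The inner integrals defining $\mathbf Mv(\varphi)$ converge by (5.2) and (5.4). Apply (4.8) with $\Psi=\nabla^m\mathcal E\varphi$. This gives both the Cauchy criterion for the limit and the bound in (b). ∎

### Proof of (c)

Now attach only $m-k-1$ factors of $\xi$ to $\hat\varphi_k$. Up to a constant, (5.6) becomes
$$t^{-1}\hat\psi(t\xi)\hat g(\xi),\qquad\hat\psi(\xi)=\xi^\nu e^{-|\xi|^{2m}},\quad|\nu|\ge1,$$
where $g$ is a component of $\operatorname{Tr}\varphi$. By Young's inequality, $\|(t^{-1}\psi_t*g)^{[t]}\|_q\lesssim t^{-1-n/p}\|g\|_1$. Together with (5.7) and (5.2), this gives
$$\int|\nabla^mw(\cdot,t)|\,|\nabla^m\mathcal E\varphi(\cdot,t)|\le C_{\rho,\varphi}W^*\min(1,t^{-1-n/p}).$$
So the integral defining $\mathbf Mw(\varphi)$ converges absolutely.

To bound it, put $\theta(\xi)=-\int_1^\infty\hat\psi(r\xi)\,dr/r$ for $\xi\ne0$. Then $\partial_t[\theta(t\xi)]=t^{-1}\hat\psi(t\xi)$, and $\theta$ and its derivatives decay rapidly at infinity. Writing $-\int_1^\infty=\int_0^1-\int_0^\infty$ shows that $\theta+\theta_0$ is smooth on $\mathbb R^n$, where $\theta_0(\xi)=C\xi^\nu/|\xi|^{|\nu|}$.

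Take $\chi\in C_c^\infty(\mathbb R^n)$ equal to one near the origin. Then $\theta+\chi\theta_0$ is a Schwartz function, and
$$\theta(t\xi)\hat g=(\theta+\chi\theta_0)(t\xi)\,\hat g-\chi(t\xi)\,\theta_0\hat g .$$
Since $\theta_0$ is an $L^q$ multiplier, (4.1) applies to both terms. Summing over the terms (5.6), we obtain $\Psi$ with
$$\partial_t\Psi=\nabla^m\mathcal E\varphi,\qquad\|\Psi\|_{Z^q}\lesssim\|\operatorname{Tr}\varphi\|_q .$$
Integrate by parts in $t$:
$$\int_a^b\!\!\int\langle A\nabla^mw,\nabla^m\mathcal E\varphi\rangle=\Big[\int\langle A\nabla^mw,\Psi\rangle\,dx\Big]_{t=a}^{t=b}-\int_a^b\!\!\int\langle A\nabla^m\partial_tw,\Psi\rangle .$$
By (5.2), the boundary terms are at most $C_\rho W^*\|N\Psi\|_q$. By (4.8) with $v=\partial_tw$, the last term is at most $CS(\partial_tw)\|\Psi\|_{Z^q}$. This proves (c). ∎

### Proof of (d)

Let $v=\partial_tw$.

*Step 1.* We show that for some $\varepsilon>0$ with $2+\varepsilon<p_0$, and all $1<p\le2+\varepsilon$,
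$$F:=\int_a^b\nabla^mv(\cdot,t)\,dt\quad\text{satisfies}\quad\|F\|_p\lesssim\sigma':=\sigma(a/2,2b).\tag{5.8}$$
For $p<2$ this is (4.3), so let $2\le p<p_0$. By (5.3) and (5.4), $\|\nabla^mv(\cdot,t)\|_p\lesssim\sigma'/t$ for $a/2\le t\le2b$. In particular $F\in L^p$.

The components of $F$ that contain a $t$-derivative are components of $U_b-U_a$, so (5.5) bounds them. The other components form the array $F'=\nabla_x^m\int_a^bv\,dt$. Let $A'$ be the corresponding purely horizontal block of $A$.

For $\varphi\in C_c^\infty(\mathbb R^n)$ put $\Theta(x,t)=\varphi(x)-\eta_t*\varphi(x)$. The components of $\nabla^m(\eta_t*\varphi)$ are linear combinations of terms $(y^\mu\eta)_t*\partial^\alpha\varphi$ with $|\alpha|=m$. By the moment conditions, $\nabla^j\Theta=0$ at $t=0$ for $j<m$. Using (4.1) and integrating in $t$, we get
$$\|\nabla^m(\eta_t*\varphi)\|_{Z^q}\lesssim\|\nabla^m\varphi\|_q,\qquad\|\nabla^j\Theta(\cdot,t)\|_q\lesssim t^{m-j}\|\nabla^m\varphi\|_q\quad(0\le j\le m).$$

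Let $\chi(t)$ be a smooth cutoff, equal to one on $[a,b]$ and supported in $[a/2,2b]$, with $|\chi^{(j)}|\lesssim t^{-j}$. Testing the equation with $\chi\Theta$ gives
$$\int\langle AF,\nabla^m\varphi\rangle=\int_a^b\!\!\int\langle A\nabla^mv,\nabla^m(\eta_t*\varphi)\rangle-\Big(\int_{a/2}^a+\int_b^{2b}\Big)\!\int\langle A\nabla^mv,\nabla^m(\chi\Theta)\rangle .$$
Estimate the first term by (4.8), and the second by Hölder's inequality on each slice. Removing the components of $F$ that are already bounded, we get
$$\Big|\int\langle A'F',\nabla_x^m\varphi\rangle\Big|\lesssim\sigma'\|\nabla_x^m\varphi\|_q.\tag{5.9}$$

We conclude with Meyers' perturbation argument [Me]. Let $\mathbb P$ be the orthogonal projection onto the $L^2$ closure of $\nabla_x^mC_c^\infty(\mathbb R^n)$. It is the Mikhlin multiplier with matrix $\xi^\alpha\xi^{\alpha'}/\sum_{|\mu|=m}\xi^{2\mu}$. For $1<s<\infty$, its range on $L^s$ is the closure of $\nabla^m_xC_c^\infty$, which consists of all arrays $\nabla_x^mf$ that lie in $L^s$. Thus $\mathbb PF'=F'$, and (5.9) gives $\|\mathbb PA'F'\|_p\lesssim\sigma'$.

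Apply (1.1) to $\varphi(x)\zeta(t/R)$ and let $R\to\infty$. This shows that $A'$ satisfies (1.1) on $\mathbb R^n$. Hence $K=\mathbb P(I-\lambda\Lambda^{-2}A')\mathbb P$ has norm at most $(1-\lambda^2/\Lambda^2)^{1/2}$ on $L^2$. It is also bounded on $L^4$. By the Riesz–Thorin theorem, its norm on $L^p$ is at most $1-\varepsilon$ for $2\le p\le2+\varepsilon$, if $\varepsilon=\varepsilon(n,m,\lambda,\Lambda)$ is small. The identity
$$F'=KF'+\lambda\Lambda^{-2}\mathbb PA'F'$$
now gives (5.8).

*Step 2: construction of $\tilde w$.* We have $F=\nabla^mw(\cdot,b)-\nabla^mw(\cdot,a)$. By (5.8), there is an array $Y=Y(x)$ with
$$\sup_{t>0}\|\nabla^mw(\cdot,t)-Y\|_p\lesssim S(v),\qquad\lim_{t\to\infty}\|\nabla^mw(\cdot,t)-Y\|_p=0 .$$
The translates $w_T(x,t)=w(x,t+T)$ are solutions. Meyers' inequality with $\rho=p$, applied to $w_T-w_{T'}$, shows that $\nabla^mw_T\to Y$ in $L^2_{loc}(\mathbb R^d_+)$ as $T\to\infty$. By Poincaré's inequality, $Y=\nabla^mw_\infty$ for some solution $w_\infty$.

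Put $\tilde w=w-w_\infty$. Since $Y$ does not depend on $t$, we have $\nabla^m\partial_t\tilde w=\nabla^m\partial_tw$. Moreover,
$$\sup_{t>0}\|\nabla^m\tilde w(\cdot,t)\|_p\lesssim S(v).$$
This bound on $\partial_t\nabla^{m-1}\tilde w$ shows that $\operatorname{Tr}\tilde w$ exists. The bound on $\nabla_x\nabla^{m-1}\tilde w$ passes to the limit and gives $\|\nabla_x\operatorname{Tr}\tilde w\|_p\lesssim S(v)$. By Fubini's theorem, $\sup_tW_{p,p}(\tilde w,t)\lesssim S(v)$. So (c) gives the existence of $\mathbf M\tilde w$ and its bound.

*Step 3: the case $W_{p,\rho}(w,\tau)<\infty$.* By (5.3), $\nabla^mw(\cdot,\tau)\in L^p$, and hence $Y\in L^p$. Apply (5.1) to $w_\infty$ with $\rho=p$:
$$\|Y\|_{L^{p_0}(\Delta(0,t))}\lesssim t^{n/p_0-n/p}\|Y\|_p .$$
Since $p<p_0$, letting $t\to\infty$ gives $Y=0$. Thus $\nabla^m\tilde w=\nabla^mw$, and the proof of Theorem 1 is complete. ∎
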